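\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\w}{\mathbf{w}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Leb}{\mathrm{Leb}}
\newcommand{\Uo}{\mathscr{U}}
\newcommand{\Vo}{\mathscr{V}}
\newcommand{\Wo}{\mathscr{W}}
\newcommand{\Oo}{\mathscr{O}}
\newcommand{\No}{\mathscr{N}}
\newcommand{\leads}[1]{\xrightarrow{#1}}

\title{A Short Proof of the Control-Model Conditions for the Irreducibility and Aperiodicity of Markov Chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\Phi_{k+1}=F(\Phi_k,\alpha(\Phi_k,U_{k+1}))$ be a Markov chain driven by i.i.d.\ noise, where $F$ is $C^1$ and $\alpha(x,U_1)$ has a density $p_x(w)$ that is lower semi-continuous in $(x,w)$. Chotard and Auger proved that, under a rank condition, the chain is $\varphi$-irreducible exactly when its control model has a globally attracting state, and $\varphi$-irreducible and aperiodic exactly when the model has a steadily attracting state. We give a short proof of these equivalences and of the accompanying conclusions on $T$-chains and compact sets. It uses no theorem of Markov chain theory beyond the Chapman--Kolmogorov equation.

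The new step is an application of Fubini's theorem: if the chain is $\varphi$-irreducible, then the control model can reach $\varphi$-almost every state \emph{exactly}, from every initial state. This step needs neither the rank condition nor the differentiability of $F$.
\end{abstract}

\noindent\emph{Keywords:} Markov chains, irreducibility, aperiodicity, $T$-chain, control model.

\section{Introduction}\label{sec:intro}

The standard ergodic theorems for Markov chains assume $\varphi$-irreducibility and aperiodicity, and drift criteria require a supply of small sets \cite{MT}. For a chain given by a recursion, these properties can be hard to read from the transition kernel. Meyn and Caines \cite{MC} approached them by treating the noise as a control and studying deterministic trajectories; see also \cite[Chapter~7]{MT}. Their recursion has to be $C^\infty$. Chotard and Auger \cite{CA} extended the method to the model
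\begin{equation}\label{eq:model}
\Phi_{k+1}=F\bigl(\Phi_k,\alpha(\Phi_k,U_{k+1})\bigr),\qquad k\ge 0,
\end{equation}
on a non-empty open set $\X\subset\R^n$. Here $F:\X\times\R^p\to\X$ is $C^1$, whereas $\alpha:\X\times\R^m\to\R^p$ is merely measurable. Their main result \cite[Theorems~4.1--4.4]{CA} characterizes irreducibility and aperiodicity through attracting states. It has been applied to evolution strategies \cite{TAH}.

The proof in \cite{CA} has several layers. For sufficiency, the rank condition is propagated from one state to all states. A lemma of \cite{MC} then gives a small neighborhood of each state, and the theory of $T$-chains, petite sets and cyclic decompositions \cite[Sections~5.4, 5.5 and~6.2]{MT} gives the conclusion. For necessity, a globally attracting state is found in the support of the maximal irreducibility measure. The implicit function theorem converts it into a state that can be reached exactly, and the return times to that state are analyzed. Gissler, Durmus and Auger \cite{GDA} keep this architecture in their extension to locally Lipschitz maps on manifolds, a setting that we do not treat.

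General theory offers other routes to both halves. Sufficiency can be derived from a single reachable open small set, as in Cline \cite{Cline}, or as in the work of Bena\"im \cite[Lemma~4.8]{B} and Bena\"im and Hurth \cite{BH} on accessible Doeblin points. Necessity can be derived from the fact that an aperiodic $\varphi$-irreducible chain charges each set of positive $\varphi$-measure at all large times \cite[Chapter~9]{DMPS}. This route avoids the rank condition, but it rests on the existence of small sets for arbitrary irreducible chains, which is a substantial theorem in itself \cite[Section~5.2]{MT}.

\paragraph{Toy Example}
Take $\X=\R$, standard normal variables $U_k$, a parameter $\theta\in\R$, and
\begin{equation}\label{eq:toy}
\Phi_{k+1}=\theta+\Phi_kU_{k+1}.
\end{equation}
From $x\neq0$, the chain moves to $\theta$ with probability zero. A controller who may choose the noise gets there at once by choosing the value $0$. States that a controller can hit exactly from everywhere are useful because their loops can be handled as in a countable chain. It turns out that every irreducible chain of the form \eqref{eq:model} has such states.

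\paragraph{Summary of main contributions}
We prove \cite[Theorems~4.1--4.4]{CA} in full and under the original assumptions. Besides the Chapman--Kolmogorov equation, the tools are Fubini's theorem, Fatou's lemma, and one use of the inverse function theorem followed by a change of variables.

Necessity comes from exchanging two quantifiers. By irreducibility, every state leads exactly to almost every state. By Fubini's theorem, some state $z$ is then reached exactly from almost every state, and by irreducibility again, from every state (Proposition~\ref{pr:fubini}). This replaces the maximal irreducibility measure, the description of its support and the implicit function theorem in \cite{CA}. It also replaces the existence theorem for small sets in the general route. Fubini's theorem appears in the classical proof of that theorem too, where it is combined with jointly measurable densities and a differentiation theorem; neither is needed here. We know of no earlier statement of Proposition~\ref{pr:fubini}.

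For sufficiency, all conclusions are read from the single inequality \eqref{eq:key}, so the rank condition never has to be propagated. Aperiodicity is deduced from the smallness of two-point sets, so no cyclic decomposition theorem is needed.

The remaining ingredients are known, and we include complete proofs of them. Lemma~\ref{lm:basic}(ii) is standard; compare \cite[Proposition~3.2]{CA}. Proposition~\ref{pr:loops} is the textbook argument on return times, applied to the cycle of \cite[Proposition~3.4]{CA}. Proposition~\ref{pr:local} goes back to \cite[Theorem~2.1]{MC} and \cite[Proposition~4.1]{CA}, and is proved by the usual change of coordinates; see also \cite{BLMZ}. Spreading a local minorization over the state space as in \eqref{eq:key} is the idea behind the results of \cite{Cline,B,BH} mentioned above.

Section~\ref{sec:background} fixes the terminology. Section~\ref{sec:cm} presents the control model and four auxiliary statements, whose proofs are in the appendix. The theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:appli} returns to the toy example.

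\paragraph{Notations}
Measures are defined on Borel sets, $\Leb$ is Lebesgue measure in the relevant dimension, and $\nu(f)=\int f\,d\nu$. We abbreviate lower semi-continuous to l.s.c. Finite products and countable sums of non-negative l.s.c.\ functions are l.s.c. A positive l.s.c.\ function is bounded away from zero on each compact set.

\section{Background on Markov Chains}\label{sec:background}

Let $P^k$ be the $k$-step kernel of a Markov chain $\Phi$ on $\X$. A non-zero measure $\varphi$ is an \emph{irreducibility measure} if
\[
\varphi(A)>0\quad\Longrightarrow\quad\sum_{k\ge1}P^k(x,A)>0\ \text{ for every }x\in\X .
\]
The chain is \emph{$\varphi$-irreducible} if it has such a measure. Only the null sets of $\varphi$ matter, and there is always a finite measure with the same null sets.\footnote{This does not require $\sigma$-finiteness. Fix $x_0$ and put $\mu=\sum_{k\ge1}2^{-k}P^k(x_0,\cdot)$, so that $\varphi\ll\mu$. Countable unions of $\varphi$-null sets are $\varphi$-null, so some $\varphi$-null set $N$ has maximal $\mu$-measure. Then $\varphi(A)=0$ if and only if $\mu(A\setminus N)=0$.}

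For a probability distribution $b$ on $\{0,1,\dots\}$, put $K_b=\sum_kb(k)P^k$. The chain is a \emph{$T$-chain} if some $K_b$ dominates a non-negative kernel $T$ such that $T(\cdot,A)$ is l.s.c.\ for every $A$ and $T(x,\X)>0$ for every $x$. A set $C$ is \emph{petite} if there are $b$ and a non-zero measure $\nu$ with $K_b(x,\cdot)\ge\nu$ for all $x\in C$. It is \emph{small} if this holds with $K_b=P^k$ for some $k\ge1$.

A \emph{$d$-cycle} of a $\varphi$-irreducible chain is a family of disjoint Borel sets $D_i$, $i\in\Z/d\Z$, such that $P(x,D_{i+1})=1$ for $x\in D_i$, and such that $\X\setminus\bigcup_iD_i$ is null for every irreducibility measure. The chain is \emph{aperiodic} if it has no $d$-cycle with $d\ge2$.

\section{Deterministic Control Model: Definitions and First Results}\label{sec:cm}

The assumptions of \cite{CA} on model \eqref{eq:model} are the following.
\begin{description}
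\item[A1--A3.] The variables $\Phi_0,U_1,U_2,\dots$ live on one probability space, and the sequence $(U_k)$ is i.i.d.\ and independent of $\Phi_0$.
\item[A4.] Each $\alpha(x,U_1)$ has a Lebesgue density $p_x$, and $(x,w)\mapsto p_x(w)$ is l.s.c.
\item[A5.] $F$ is continuously differentiable.
\end{description}
Throughout the paper A1--A4 are in force and $F$ is continuous. We assume A5 only where we say so.

\subsection{Deterministic Control Model}

Start from $S_x^0=x$ and $p_x^0=1$, and for $\w\in\R^{kp}$ and $u\in\R^p$ put
\[
S_x^{k+1}(\w,u)=F\bigl(S_x^k(\w),u\bigr),\qquad
p_x^{k+1}(\w,u)=p_x^k(\w)\,p_{S_x^k(\w)}(u).
\]
By induction on $k$, the map $(x,\w)\mapsto S_x^k(\w)$ is continuous (and $C^1$ under A5), the map $(x,\w)\mapsto p_x^k(\w)$ is l.s.c., and
\begin{equation}\label{eq:kernel}
P^k(x,A)=\int_{\R^{kp}}\one_A\bigl(S_x^k(\w)\bigr)\,p_x^k(\w)\,d\w,\qquad k\ge1.
\end{equation}
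The \emph{control sets} are $\Oo_x^k=\{\w:p_x^k(\w)>0\}$. The states that the control model reaches from $x$ in $k$ steps form the set $A_+^k(x)=S_x^k(\Oo_x^k)$. We write $x\leads{k}y$ if $y\in A_+^k(x)$, and $x\to y$ if this holds for some $k\ge1$. Controls can be concatenated, so $x\leads{k}y\leads{l}z$ implies $x\leads{k+l}z$.

\begin{lemma}\label{lm:basic}
Let $k\ge1$.
\begin{itemize}
\item[\rm(i)] The set $\{(x,y):x\leads{k}y\}$ is Borel, and $P^k(x,A_+^k(x))=1$ for every $x$.
\item[\rm(ii)] If $\Uo\subset\X$ is open, then $P^k(\cdot,\Uo)$ is l.s.c., and it is positive at every $x$ for which $A_+^k(x)$ meets $\Uo$.
\end{itemize}
\end{lemma}

By (i), none of the measures $P^k(x,\cdot)$, $k\ge1$, charges $\{y:x\not\to y\}$. Every irreducibility measure $\varphi$ therefore satisfies
\begin{equation}\label{eq:full}
\varphi(\{y:x\not\to y\})=0\qquad\text{for all }x\in\X .
\end{equation}

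\subsection{Attracting and Attainable States}

A state $x^*$ is \emph{globally attracting} if it belongs to $\bigcap_{N\ge1}\overline{\bigcup_{k\ge N}A_+^k(y)}$ for every $y\in\X$. In other words, for every $y$, each neighborhood of $x^*$ meets $A_+^k(y)$ for infinitely many $k$. The state is \emph{steadily attracting} if ``infinitely many'' can be replaced by ``all but finitely many''.

A state $z$ is \emph{attainable} if $y\to z$ for every $y\in\X$. Such a state is globally attracting, because a loop $z\to z$ can be repeated any number of times.

\begin{proposition}\label{pr:fubini}
If $\varphi$ is an irreducibility measure, then $\varphi$-almost every state is attainable. In particular, an attainable state exists.
\end{proposition}

\begin{proposition}\label{pr:loops}
If $\Phi$ is $\varphi$-irreducible and aperiodic, then every attainable state is steadily attracting.
\end{proposition}

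\subsection{Controllability Condition}

Under A5, let $C_x^k(\w)$ be the $n\times kp$ Jacobian matrix of $S_x^k$ at $\w$. By the chain rule, this is the \emph{controllability matrix} of \cite{MC,CA}. The \emph{rank condition} holds at $x$ if $C_x^k(\w)$ has rank $n$ for some $k\ge1$ and some $\w\in\Oo_x^k$. Derivatives enter the proof only through the next statement.

\begin{proposition}\label{pr:local}
Assume {\rm A5} and the rank condition at $x^*$. Then there are $k\ge1$, an open set $\Uo\ni x^*$ and a non-zero finite measure $\nu$ such that $P^k(x,\cdot)\ge\nu$ for all $x\in\Uo$.
\end{proposition}

\section{Main Results}\label{sec:main}

\subsection{$T$-chain and Irreducibility}

The two parts of the first theorem are Theorems~4.1 and~4.2 of \cite{CA}.

\begin{theorem}\label{th:irr}
Assume {\rm A1--A5}.
\begin{itemize}
\item[\rm(i)] If the rank condition holds everywhere, then $\Phi$ is $\varphi$-irreducible if and only if there is a globally attracting state.
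\item[\rm(ii)] If the rank condition holds at one globally attracting state $x^*$, then $\Phi$ is a $\varphi$-irreducible $T$-chain and all compact subsets of $\X$ are petite.
\end{itemize}
\end{theorem}

\begin{proof}
In (i), necessity follows from Proposition~\ref{pr:fubini} and sufficiency from (ii).

To prove (ii), take $k$, $\Uo$ and $\nu$ from Proposition~\ref{pr:local}, and put $h_t=P^t(\cdot,\Uo)$ for $t\ge1$. The Chapman--Kolmogorov equation gives
\begin{equation}\label{eq:key}
P^{t+k}(x,A)\ \ge\ \int_{\Uo}P^t(x,dy)\,P^k(y,A)\ \ge\ h_t(x)\,\nu(A)
\end{equation}
for all $x$ and $A$. By Lemma~\ref{lm:basic}(ii), the function $h=\sum_{t\ge1}2^{-t}h_t$ is l.s.c., and it is positive everywhere because $x^*$ is globally attracting. Choosing $b(t+k)=2^{-t}$ for $t\ge1$, we obtain
\[
K_b(x,A)\ \ge\ h(x)\,\nu(A).
\]
Hence $\nu$ is an irreducibility measure, and $\Phi$ is a $T$-chain with $T(x,A)=h(x)\nu(A)$. Compact sets are petite because $h$ is bounded away from zero on each of them.
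\end{proof}

\subsection{Aperiodicity}

The two parts of the second theorem are Theorems~4.3 and~4.4 of \cite{CA}.

\begin{theorem}\label{th:ap}
Assume {\rm A1--A5}.
\begin{itemize}
\item[\rm(i)] If the rank condition holds everywhere, then $\Phi$ is $\varphi$-irreducible and aperiodic if and only if there is a steadily attracting state.
\item[\rm(ii)] If the rank condition holds at one steadily attracting state $x^*$, then $\Phi$ is a $\varphi$-irreducible aperiodic $T$-chain and all compact subsets of $\X$ are small.
\end{itemize}
\end{theorem}

\begin{proof}
In (i), necessity follows from Propositions~\ref{pr:fubini} and~\ref{pr:loops}, and sufficiency from (ii).

In (ii), $x^*$ is also globally attracting, so $\Phi$ is a $\varphi$-irreducible $T$-chain by the preceding proof, whose notation we keep. By steady attraction and Lemma~\ref{lm:basic}(ii), the Borel sets $\bigcap_{j\ge J}\{h_j>0\}$ increase to $\X$ as $J\to\infty$. Fix $J\ge1$ for which this set has positive $\nu$-measure. Then $\nu(h_j)>0$ for all $j\ge J$.

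Let $C$ be compact. It is covered by finitely many of the open sets $\{h_t>0\}$, say by those with $t\le N$. Put $M=N+J$. Given $x\in C$, choose $t\le N$ with $h_t(x)>0$. Then \eqref{eq:key} gives
\[
h_{M+k}(x)=\int P^{t+k}(x,dy)\,h_{M-t}(y)\ \ge\ h_t(x)\,\nu(h_{M-t})\ >\ 0 .
\]
Being l.s.c., $h_{M+k}$ is at least some $\delta>0$ on $C$. By \eqref{eq:key} again, $P^{M+2k}(x,\cdot)\ge\delta\nu$ for all $x\in C$. So $C$ is small.

Finally, suppose that $(D_i)$ is a $d$-cycle with $d\ge2$. Its union carries $\nu$, so some $D_i$ contains a point $x$, and then $D_{i+1}$ contains a point $y$. For every $t$, the measures $P^t(x,\cdot)$ and $P^t(y,\cdot)$ are carried by the disjoint sets $D_{i+t}$ and $D_{i+t+1}$. The compact set $\{x,y\}$ is therefore not small, a contradiction.
\end{proof}

In both theorems, the proof of necessity used only A1--A4 and the continuity of $F$.

\section{Application to the Toy Example}\label{sec:appli}

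The chain \eqref{eq:toy} satisfies A1--A5 with $F(x,w)=\theta+xw$, $\alpha(x,u)=u$ and $\Oo_x^k=\R^k$. Any control sequence ending in $0$ leads to $\theta$, so $\theta$ is attainable and steadily attracting.

If $\theta\ne0$, then $C_\theta^1(w)=\theta$ has rank one. By Theorem~\ref{th:ap}(ii), the chain is a $\varphi$-irreducible aperiodic $T$-chain whose compact sets are small.

If $\theta=0$, both $\{0\}$ and $\R\setminus\{0\}$ are absorbing. An irreducibility measure would have to vanish on both, so none exists. Thus the rank condition cannot be dropped from the sufficiency statements, and the converse of Proposition~\ref{pr:fubini} fails without it.

\section{Appendix}

\subsubsection*{Proof of Lemma~\ref{lm:basic}}

(i) The set in question is the image of the open set $\{(x,\w):p_x^k(\w)>0\}\subset\R^{n+kp}$ under the continuous map $(x,\w)\mapsto(x,S_x^k(\w))$. It is thus a countable union of compact sets. So it is Borel, and so are its sections $A_+^k(x)$. For $A=\X\setminus A_+^k(x)$, the integrand in \eqref{eq:kernel} vanishes identically.

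(ii) For $A=\Uo$, the integrand in \eqref{eq:kernel} is non-negative and l.s.c.\ in $(x,\w)$. By Fatou's lemma, the integral is l.s.c.\ in $x$. If $A_+^k(x)$ meets $\Uo$, the integrand is positive at some $\w$, hence on a non-empty open set, and the integral is positive. \qed

\subsubsection*{Proof of Proposition~\ref{pr:fubini}}

We may take $\varphi$ finite. By \eqref{eq:full} and Fubini's theorem, the Borel set $\{(x,z):x\not\to z\}$ is $\varphi\otimes\varphi$-null. Integrating in the other order, we find that for $\varphi$-almost every $z$ the set $B_z=\{x:x\to z\}$ has a $\varphi$-null complement, so that $\varphi(B_z)>0$.

Fix such a $z$ and any $y\in\X$. Irreducibility gives $P^k(y,B_z)>0$ for some $k\ge1$. By Lemma~\ref{lm:basic}(i), there is then a point $x\in B_z\cap A_+^k(y)$, and $y\to x\to z$. \qed

\subsubsection*{Proof of Proposition~\ref{pr:loops}}

Let $z$ be attainable. The set $\Lambda=\{k\ge1:z\leads{k}z\}$ is non-empty and closed under addition. Its difference set $\Lambda-\Lambda$ is therefore a non-zero subgroup $d\Z$ of $\Z$, with $d\ge1$. Consider the Borel sets
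\[
D_i=\bigcup_{k\ge1,\ k\equiv i\ (\mathrm{mod}\ d)}A_+^k(z),\qquad i\in\Z/d\Z .
\]
If $z\leads{k}y$ and $z\leads{l}y$, choose $j$ with $y\leads{j}z$. Then $k+j$ and $l+j$ lie in $\Lambda$, so $d$ divides $k-l$. Hence the $D_i$ are disjoint. For $y\in D_i$ we have $A_+^1(y)\subset D_{i+1}$, so $P(y,D_{i+1})=1$. Together with \eqref{eq:full} for $x=z$, this shows that $(D_i)$ is a $d$-cycle.

Aperiodicity forces $d=1$, so $\Lambda$ contains two consecutive integers $a$ and $a+1$. Any $k\ge a^2$ can be written $k=qa+r$ with $0\le r<a\le q$, and then $k=(q-r)a+r(a+1)\in\Lambda$. Since every $y$ satisfies $y\to z$, we conclude that $y\leads{k}z$ for all large $k$. \qed

\subsubsection*{Proof of Proposition~\ref{pr:local}}

Let $\w^*\in\Oo_{x^*}^k$ be such that $C_{x^*}^k(\w^*)$ has rank $n$. Choose a $(kp-n)\times kp$ matrix $L$ whose rows complete those of $C_{x^*}^k(\w^*)$ to a basis of $\R^{kp}$, and put
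\[
g_x(\w)=\bigl(S_x^k(\w),L\w\bigr),\qquad H(x,\w)=\bigl(x,g_x(\w)\bigr).
\]
The map $H$ is $C^1$, and its Jacobian matrix at $(x^*,\w^*)$ is block triangular with invertible diagonal blocks. By the inverse function theorem, $H$ is a $C^1$ diffeomorphism from an open neighborhood $\No$ of $(x^*,\w^*)$ onto an open set.

Near $(x^*,\w^*)$, the l.s.c.\ function $p_x^k(\w)$ is bounded away from zero and the continuous function $\det Dg_x(\w)$ is bounded. We may thus shrink $\No$ so that $p_x^k(\w)\ge c\,|\det Dg_x(\w)|$ on $\No$, for some $c>0$. We shrink it further so that $H(\No)=\Uo\times\Vo\times\Wo$ is a product of open balls, with $x^*\in\Uo\subset\X$, $\Vo\subset\X$ and $\Wo\subset\R^{kp-n}$. (If $kp=n$, omit $L$ and $\Wo$.)

For each $x\in\Uo$, the map $g_x$ is now a diffeomorphism from $\No_x=\{\w:(x,\w)\in\No\}$ onto $\Vo\times\Wo$. By \eqref{eq:kernel} and the change of variables formula,
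\[
P^k(x,A)\ \ge\ c\int_{\No_x}\one_{A\times\Wo}\bigl(g_x(\w)\bigr)\,|\det Dg_x(\w)|\,d\w
\ =\ c\,\Leb(\Wo)\,\Leb(A\cap\Vo).
\]
The right-hand side defines the required measure $\nu$. \qed

\end{document}
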